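\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\ID}{\gamma^{\text{\tiny{ID}}}}

\begin{document}

\title{Tight upper bounds for identifying codes in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An identifying code of a graph is a set of vertices that meets the closed neighbourhoods of all vertices in distinct nonempty sets. Foucaud and Lehtil\"a proved that a connected bipartite graph with $n\geq3$ vertices, $\ell$ leaves and no twins of degree at least~2 has an identifying code of size at most $(n+\ell)/2$. They deduced the bound $2n/3$ for twin-free bipartite graphs other than $P_4$. We extend both results to triangle-free graphs. First, every connected triangle-free graph with $n\geq 3$, other than an odd cycle, has an identifying code of size at most $(n+\ell+t)/2+\beta$. Here $t$ counts the surplus twins of degree at least~2, and $\beta$ is the least number of vertices whose removal leaves a bipartite graph. None of the coefficients can be lowered. Second, the tight bound $2n/3$ holds for all connected twin-free triangle-free graphs with $n\geq3$, with exactly two exceptions, $P_4$ and $C_7$. The earlier bounds for this class tend to $n$ as the maximum degree grows. As a consequence we improve the bound $(5n+2\ell)/7$ for graphs of girth at least~5, which answers a question of Foucaud and Lehtil\"a. We also show that no assumption on the girth brings the ratio down to $1/2$.
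\end{abstract}

\section{Introduction}

Identifying codes were introduced by Karpovsky, Chakrabarty and Levitin~\cite{KCL98} as a model for locating a faulty node in a network. A basic extremal question is what proportion of the vertices such a code may need. In general the answer is all vertices but one, as shown by stars and by certain dense graphs~\cite{FGKNPV11}. The first examples are full of twins and the second are full of triangles. In this paper we determine the answer when both features are absent: it is two thirds, apart from two small graphs. We also measure the effect of odd cycles on the bound known for bipartite graphs.

\paragraph{Notations and definitions.} Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$. A set $C\subseteq V(G)$, whose elements are called \emph{codewords}, is an \emph{identifying code} if the sets $N[v]\cap C$, $v\in V(G)$, are nonempty and pairwise distinct. Every connected triangle-free graph on at least three vertices has one, and $\ID(G)$ is the least size of one.

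A \emph{leaf} is a vertex of degree~1, and its neighbour is a \emph{support vertex}. Their numbers are $\ell(G)$ and $s(G)$. Two distinct vertices are \emph{twins} if they have the same open or the same closed neighbourhood, and a graph without twins is \emph{twin-free}. In a connected triangle-free graph on at least three vertices only the first kind of twins occurs, so the vertices are partitioned into \emph{twin classes} by their open neighbourhoods. We let $t(G)$ be the number of non-leaves minus the number of their twin classes. Thus $t(G)=0$ exactly when there are no twins of degree at least~2. An \emph{odd cycle transversal} is a set of vertices whose removal leaves a bipartite graph, and $\beta(G)$ is the least size of one. The \emph{$2$-corona} of a graph is obtained by attaching a pendant path with two new vertices to every vertex.

Our starting point consists of three results of Foucaud and Lehtil\"a. The third extends a theorem of Balbuena, Foucaud and Hansberg~\cite{BFH15} on graphs without leaves.

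\begin{theorem}[\cite{FL22}]\label{thm:FL}
Let $G$ be a connected graph on $n\geq3$ vertices.
\begin{enumerate}[(i)]
\item If $G$ is bipartite and $t(G)=0$, then $\ID(G)\leq (n+\ell(G))/2$.
\item If $G$ is bipartite, twin-free and not $P_4$, then $\ID(G)\leq 2n/3$.
\item If $G$ has girth at least $5$, then $\ID(G)\leq(5n+2\ell(G))/7$.
\end{enumerate}
\end{theorem}

For triangle-free graphs in general, the known bounds depend on the maximum degree $\Delta$. Foucaud, Klasing, Kosowski and Raspaud~\cite{FKKR12} obtained $n-\frac{\ln\Delta-1}{3\Delta}n$ in the twin-free case. More recently, Chakraborty, Foucaud, Henning and Lehtil\"a proved the following, and also listed the graphs that need the additive term.

\begin{theorem}[\cite{CFHL26}]\label{thm:CFHL}
If $G$ is a connected triangle-free graph on $n$ vertices with maximum degree $\Delta\geq3$, then $\ID(G)\leq\frac{\Delta-1}{\Delta}n+\frac1\Delta$.
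\end{theorem}

To our knowledge, no bound $cn$ with an absolute constant $c<1$ was known for twin-free triangle-free graphs.

\paragraph{Our results.} In Theorem~\ref{thm:oct} we remove both hypotheses of Theorem~\ref{thm:FL}(i). Every connected triangle-free graph on $n\geq3$ vertices that is not an odd cycle satisfies
$$\ID(G)\leq\frac{n+\ell(G)+t(G)}{2}+\beta(G).$$
Theorem~\ref{thm:FL}(i) is the case $t(G)=\beta(G)=0$, and each coefficient is best possible.

This bound is weak for graphs that are far from bipartite. Our main result, Theorem~\ref{thm:main}, covers these as well: every connected twin-free triangle-free graph on $n\geq3$ vertices other than $P_4$ and $C_7$ satisfies
$$\ID(G)\leq\frac{2n}{3}.$$
Equality holds for the 2-corona of every connected triangle-free graph on at least two vertices. Corollary~\ref{cor:twins} gives the version with twins, $\ID(G)\leq(2n+\ell(G)-s(G)+t(G))/3$.

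It is asked in~\cite{FL22} whether Theorem~\ref{thm:FL}(iii) can be improved once $C_7$ is excluded, and what happens for larger girth. Corollary~\ref{cor:girth} answers the first question positively. For the second, Proposition~\ref{prop:girth} gives graphs of arbitrarily large girth, without leaves, with $\ID(G)>46n/91$.

The two bounds are proved in Sections~\ref{sec:oct} and~\ref{sec:main}. Girth is treated in Section~\ref{sec:girth}, and Section~\ref{sec:conclu} says what remains open.

\paragraph{Further related work.} The proof of Theorem~\ref{thm:oct} builds on the argument of~\cite{FL22}, which compares two codes and shifts codewords away from leaves. Complements of independent sets were used as codes in~\cite{FKKR12}.

The proof of Theorem~\ref{thm:main} grows a set while counting the classes of vertices that it distinguishes, and ends with the refinement argument behind Bondy's theorem~\cite{B72}. For locating-dominating sets, which only have to distinguish non-codewords, such counting gave the bound $2n/3$ in twin-free graphs~\cite{FHLS16,GGM14}, later improved to $\lceil5n/8\rceil$~\cite{BCFJM}. Those sets need not be identifying codes. What we add is a weighting of the classes, and a way of growing the set, that pay for separating the codewords too. For identifying codes that are also total dominating, the bound $3n/4$ is known in twin-free graphs of girth at least~5~\cite{FL23}.

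\section{An upper bound using odd cycle transversals}\label{sec:oct}

\subsection{Identifying codes without triangles}

Given a set $C$, the \emph{trace} of a vertex $v\notin C$ is $N(v)\cap C$. A codeword is \emph{isolated} if it has no neighbour in $C$. We will use the following elementary criterion, variants of which appear in~\cite{BFH15,CFHL26,FKKR12}.

\begin{lemma}\label{lem:crit}
A set $C$ is an identifying code of a triangle-free graph $G$ if and only if
\begin{enumerate}[(i)]
\item $G[C]$ has no component of order $2$;
\item the non-codewords have nonempty, pairwise distinct traces;
\item no non-codeword has trace $\{x\}$ with $x$ an isolated codeword.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Assume that they hold. By (ii), $C$ is dominating and separates the non-codewords. Suppose that $N[x]\cap C=N[v]\cap C$ with $x\in C$ and $v\neq x$. Then $x$ and $v$ are adjacent. They have no common neighbour, so this set is contained in $\{x,v\}$. This contradicts (i) if $v\in C$, and (iii) otherwise.
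\end{proof}

\subsection{The bound}

\begin{theorem}\label{thm:oct}
Let $G$ be a connected triangle-free graph on $n\geq3$ vertices that is not an odd cycle. Then $$\ID(G)\leq\frac{n+\ell(G)+t(G)}{2}+\beta(G).$$
\end{theorem}
\begin{proof}
We first find a minimum odd cycle transversal $T$ whose vertices all have degree at least~3. If $G$ is bipartite, take $T=\emptyset$. Otherwise $G$ has a vertex of degree at least~3, and a minimum transversal contains no leaf. Every cycle through a vertex of degree~2 passes through both of its neighbours. Hence such a vertex of $T$ can be replaced by a neighbour that is closer to the set of vertices of degree at least~3. Repeating this gives the required $T$.

Let $(A,B)$ be a bipartition of $G-T$. Form $D_A\subseteq A$ by taking one vertex from each twin class of non-leaves that meets $A$, and define $D_B$ likewise. At most $|T|$ twin classes lie inside $T$, so
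\begin{equation}\label{eq:D}
|D_A|+|D_B|\geq n-\ell(G)-t(G)-\beta(G).
\end{equation}
Let $k_A$ be the number of components of $G-D_A$ that have order~2 and contain no leaf of $G$, and define $k_B$ likewise. Such a component of $G-D_A$ avoids $A$, since a non-leaf in $A$ has at least two neighbours and none of them is in $D_A$. As $B$ is independent, the component contains a vertex of $T$, and this vertex has at most one neighbour outside $A$. A vertex of degree at least~3 cannot have both at most one neighbour outside $A$ and at most one outside $B$. Therefore
\begin{equation}\label{eq:k}
k_A+k_B\leq\beta(G).
\end{equation}

Start from the set $V(G)\setminus D_A$. For every component $Q$ of order~2 of $G-D_A$, add a vertex $w_Q\in D_A$ that has a neighbour in $Q$; if $Q$ contains a leaf of $G$, also remove that leaf. The resulting set $C$ has size at most $n-|D_A|+k_A$.

All neighbours of a vertex of $D_A$ lie in $C$. Hence each $w_Q$ lies in a component of $G[C]$ of order at least~3, which also contains what is left of $Q$. So $G[C]$ has no component of order~2. The non-codewords in $D_A$ have distinct traces of size at least~2. The removed leaves have distinct traces, each consisting of one non-isolated codeword. By Lemma~\ref{lem:crit}, $C$ is an identifying code.

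In the same way $\ID(G)\leq n-|D_B|+k_B$. Averaging the two bounds and using \eqref{eq:D} and \eqref{eq:k} proves the theorem.
\end{proof}

\subsection{Remarks and consequences}\label{sec:remarks}

No coefficient in Theorem~\ref{thm:oct} can be lowered. For $n$, $\ell$ and $t$, this is shown by long even cycles, large stars and large complete bipartite graphs, respectively. For $\beta$, take the star $K_{1,k}$ with $k\geq2$ and join each leaf by an edge to its own copy of $C_7$. This graph has $n=8k+1$, $\ell=t=0$ and $\beta=k$. By~\cite[Proposition~12]{FL22} it satisfies $\ID(G)=5k$, which equals $\lfloor n/2+\beta\rfloor$.

Odd cycles must be excluded. Indeed, by~\cite{BCHL04,GMS06},
\begin{equation}\label{eq:cycles}
\ID(C_m)=\begin{cases}3&\text{if } m\in\{4,5\},\\ m/2&\text{if $m\geq6$ is even},\\ (m+3)/2&\text{if $m\geq7$ is odd}.\end{cases}
\end{equation}

Triangles must be excluded too. Add a universal vertex to the 2-corona of $P_k$, $k\geq2$, so that $n=3k+1$, $\ell=t=0$ and $\beta=1$. Each vertex of $P_k$ is the only one separating the two vertices of its pendant path. Moreover, all pendant paths but one must contain a codeword, in order to separate their ends. Thus $\ID(G)\geq2k-1$, which exceeds $n/2+1$ for $k\geq6$.

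\section{Twin-free triangle-free graphs}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a connected twin-free triangle-free graph on $n\geq3$ vertices that is neither $P_4$ nor $C_7$. Then $$\ID(G)\leq\frac{2n}{3}.$$
\end{theorem}

The idea is that each non-codeword can pay for two codewords. We grow a partial code, and charge one codeword to each class of non-codewords that it creates. The second unit is kept in reserve, in case the class has to be put into the code later to separate other vertices. It is released as soon as the class contains a vertex that can no longer separate anything. We show that the growth does not stop before the graph is dominated, and that the reserves then suffice to complete the code.

Throughout Sections~\ref{sec:setup}--\ref{sec:finish}, $G$ is as in Theorem~\ref{thm:main}.

\subsection{Classes, blocks and weights}\label{sec:setup}

A \emph{tail at $x$} is a path $xab$ in which $a$ has degree~2 and $b$ is a leaf. Let $F$ be the set of vertices that have a tail, and fix one tail $xa_xb_x$ for each $x\in F$. Since $G$ is neither $P_3$ nor $P_4$, these $3|F|$ vertices are distinct. Let
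$$H=G-\{a_x,b_x: x\in F\}.$$
The graph $H$ is connected, it has at least two vertices, and the vertices of $V(H)\setminus F$ have the same neighbourhoods in $H$ as in $G$. We work in $H$ until the last step of the proof.

Let $F\subseteq C\subseteq V(H)$. A \emph{class} is a maximal nonempty set of non-codewords with the same trace. Let $U$ be the set of non-codewords with empty trace. A class with trace $\{x\}$, where $x$ is an isolated codeword, is \emph{weak}. A class that is neither $U$ nor weak is \emph{proper}. A vertex $v$ is \emph{located} if $\{v\}$ is a proper class. Since $H$ is triangle-free, every class other than $U$ is an independent set.

Add a formal element $\infty$, adjacent to nothing, and partition $V(H)\cup\{\infty\}$ into the following \emph{blocks}:
\begin{itemize}
\item the set $U\cup\{\infty\}$;
\item each proper class;
\item the set $X\cup\{x\}$, for each weak class $X$ with trace $\{x\}$;
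\item each remaining codeword on its own.
\end{itemize}
A non-codeword \emph{splits} a block if it is adjacent to some but not all of its elements. A vertex is \emph{idle} if it lies in a proper class and splits no block.

When $C$ is enlarged, the partition into blocks is refined. This is clear for two non-codewords. If $x$ is isolated and $y$ has trace $\{x\}$ for the larger set, then either the same was true before, or $x$ and $y$ were both in $U$. Also, a vertex of a proper class remains in a proper class unless it becomes a codeword. Consequently, located vertices stay located and idle vertices stay idle, as long as they are not added to $C$.

Call $C$ \emph{admissible} if every component of $H[C]$ of order~2 meets $F$, and the trace of every weak class is contained in $F$.

\begin{lemma}\label{lem:split}
Let $C$ be admissible, and let $v\notin C\cup U$ split $j$ blocks other than its own. Then $C\cup\{v\}$ is admissible. Adding $v$ increases the number of proper classes by at least $j-1$ if $v$ is located, and by at least $j$ otherwise.
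\end{lemma}
\begin{proof}
The new codeword $v$ is not isolated, so no new weak class arises. If its component is $\{v,x\}$, then $v$ was in a weak class with trace $\{x\}$, and so $x\in F$. This proves admissibility.

Every old proper class other than $\{v\}$ contains a new proper class, and it contains two if $v$ splits it. If $v$ splits $U\cup\{\infty\}$, then $N(v)\cap U$ becomes a proper class. Finally, suppose that $v$ splits a block $X\cup\{x\}$ other than its own, with $X$ weak. Then either a vertex of $X$ gets the trace $\{x,v\}$, or $x$ ceases to be isolated. In both cases $X$ contains a new proper class.
\end{proof}

Give a proper class \emph{weight} 2 if it contains an idle vertex, and weight 1 otherwise. Define
$$\Psi(C)=(\text{total weight of the proper classes})-|C\setminus F|.$$
If we add to $C$ a set $W$ containing no idle vertex, then every proper class not contained in $W$ contains a new proper class of at least the same weight. We use this without further mention; none of the sets added below contains an idle vertex.

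The set $F$ is admissible and $\Psi(F)\geq0$. \textbf{From now on, $C$ is a largest admissible set with $\Psi(C)\geq0$}, and $U$ refers to this set. A nonempty set $W\subseteq V(H)\setminus C$ is an \emph{extension} if $C\cup W$ is admissible and $\Psi(C\cup W)\geq\Psi(C)$. By the choice of $C$, there is no extension.

\begin{claim}\label{cl:split}
If $v\notin C\cup U$ splits a block other than its own, then $v$ is located, its class has weight $1$, and $v$ splits only one block. Moreover, every weak class consists of one vertex.
\end{claim}
\begin{proof}
Such a vertex $v$ is not idle, so if it is located then its class has weight~1. If $v$ is not located, or if it splits two blocks, then $\{v\}$ is an extension by Lemma~\ref{lem:split}. If a weak class $X$ contains two vertices, then adding one of them, say $v$, makes $X\setminus\{v\}$ a proper class. So $\{v\}$ is again an extension.
\end{proof}

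\subsection{The set $C$ is dominating}

A \emph{boundary vertex} is a vertex outside $U$ with a neighbour in $U$. It is not a codeword, and it splits $U\cup\{\infty\}$. By Claim~\ref{cl:split} it is located, its class has weight~1, and it splits no other block. In particular, adding a boundary vertex to $C$ costs 2 in $\Psi$, before any gains are counted: one for the new codeword and one for the lost class.

If $v$ is a boundary vertex or a vertex of $U$, then $N(v)\setminus U$ is a union of blocks. (In the second case it consists of boundary vertices.) This gives the following test.

\begin{itemize}
\item[$(*)$] Let $v$ be a boundary vertex or a vertex of $U$. If, after enlarging $C$, the vertex $v$ lies in a proper class and $N(v)\cap U$ is a union of new blocks, then $v$ is idle.
\end{itemize}

\begin{claim}\label{cl:comp}
Every component $K$ of $H[U]$ is $P_4$, $C_4$, $C_7$, $K_2$, or a star $K_{1,m}$ with $m\geq3$.
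\end{claim}
\begin{proof}
Suppose first that $K$ is a single vertex $q$, and let $d$ be a neighbour of $q$. Adding $d$ turns $N(d)\cap U$ into a proper class, in which $q$ is idle by $(*)$. So $\{d\}$ is an extension, a contradiction.

Suppose next that $K$ has an identifying code $W$ with $|W|\leq\frac23|V(K)|$. By Lemma~\ref{lem:crit}, $C\cup W$ is admissible, the vertices of $V(K)\setminus W$ become located, and every vertex of $K$ forms a block on its own. By $(*)$, $\Psi$ increases by at least $2(|V(K)|-|W|)-|W|\geq0$, a contradiction. This excludes $P_3$ and, by \eqref{eq:cycles}, all cycles other than $C_4$ and $C_7$.

Assume now that $K$ is not a cycle, a star or $P_4$. If $W\subseteq V(K)$ induces a path on three vertices, then $C\cup W$ is admissible. Moreover, each nonempty set $N(v)\cap W$ with $v\in V(K)\setminus W$ is the trace of a new proper class. It suffices to choose $W$ so that these classes have total weight at least~3. In the three cases below, degrees and neighbours are taken in $K$.

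\medskip\noindent\textbf{Case 1: $K$ has a vertex $u$ of degree 1.} Let $z$ be its neighbour. As $K$ is not a star, there is a path $uzyw$ in $K$. If $z$ has a third neighbour $y'$, let $W=\{y,z,y'\}$; otherwise let $W=\{z,y,w\}$. Some vertex of $V(K)\setminus W$ has a neighbour in $W\setminus\{z\}$: in the first situation $w$ does, and in the second this holds because $K\neq P_4$. The class of this vertex differs from that of $u$, whose trace is $\{z\}$. Since $u$ is idle by $(*)$, the total weight is at least~3.

\medskip\noindent\textbf{Case 2: all degrees are at least 2, and some vertex $v$ of degree at least 3 has neighbours $y,y'$ with different neighbourhoods.} Say that $y$ has a neighbour $w$ not adjacent to $y'$, and let $W=\{y,v,y'\}$. A third neighbour of $v$ has trace $\{v\}$, the vertex $w$ has trace $\{y\}$, and a neighbour of $y'$ other than $v$ has a trace containing $y'$. These are three different classes.

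\medskip\noindent\textbf{Case 3: neither of the above holds.} Let $v$ have degree at least~3, and let $B$ be its neighbourhood. All vertices of $B$ have the same neighbourhood $A$, and $|A|\geq2$. Each vertex of $A$ has degree at least~3, so all its neighbours have neighbourhood $A$ and thus lie in $B$. Hence $K$ is complete bipartite with parts $A$ and $B$. Let $W=\{y,v,y'\}$ with distinct $y,y'\in B$. Then $A\setminus\{v\}$ and $B\setminus\{y,y'\}$ become proper classes, and both have weight~2 by $(*)$.
\end{proof}

\begin{claim}\label{cl:boundary}
Every component of $H[U]$ is $K_2$ or a star. Every boundary vertex $d$ has neighbours in only one component. If that component is a star with at least three leaves, then $d$ is adjacent to none, exactly one, or all of these leaves.
\end{claim}
\begin{proof}
Fix a boundary vertex $d$. For each component $K$ of $H[U]$ containing a neighbour of $d$, choose $W_K\subseteq V(K)$ according to the table below. The vertices of a path or cycle are $v_1,v_2,\dots$ in order. A star $K_{1,m}$ has centre $z$ and leaf set $Y=\{y_1,\dots,y_m\}$; in $K_2=K_{1,1}$ we let $z$ be the neighbour of $d$. By Claim~\ref{cl:comp}, some row applies after a suitable labelling.

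\begin{center}
\begin{tabular}{clllcc}
\hline
&$K$ & $d$ is adjacent to & $W_K$ & classes in $V(K)\setminus W_K$ & profit\\
\hline
1&$P_4$ & $v_1$ & $v_2,v_4$ & $\{v_1\},\{v_3\}$ & 2\\
2&$P_4$ & $v_2$ & $v_2,v_3$ & $\{v_1\},\{v_4\}$ & 2\\
3&$C_4$ & $v_1$ & $v_1,v_2$ & $\{v_3\},\{v_4\}$ & 2\\
4&$C_7$ & $v_1$ & $v_1,v_2,v_4,v_6$ & $\{v_3\},\{v_5\},\{v_7\}$ & 2\\
5&$K_{1,m}$ & $z$ & $z$ & $Y$ & 1\\
6&$K_{1,m}$, $m\geq3$ & all of $Y$ & $z$ & $Y$ & 1\\
7&$K_{1,m}$, $m\geq3$ & $y_1,y_2$ but not $y_3$ & $y_1,z$ & $(Y\cap N(d))\setminus\{y_1\}$, $Y\setminus N(d)$ & 2\\
8&$K_{1,m}$, $m\geq4$ & only $y_1$ & $z,y_2,y_3$ & $\{y_1\}$, $Y\setminus\{y_1,y_2,y_3\}$ & 1\\
9&$K_{1,3}$ & only $y_1$ & $y_1,z$ & $\{y_2,y_3\}$ & 0\\
\hline
\end{tabular}
\end{center}

In rows 1--4, $d$ may have further neighbours in $K$. Let $W$ consist of $d$ and all the sets $W_K$. The set $C\cup\{d\}$ is admissible by Lemma~\ref{lem:split}, and $d$ is not isolated in it. In $H[C\cup W]$, each vertex of $W_K$ lies in the component of $d$, or lies in a component of order~3 (row~8), or is isolated (this can happen only in rows 1, 4 and 6). In the last situation, each of its neighbours has a second neighbour in $C\cup W$. Hence $C\cup W$ is admissible.

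Every vertex of $V(K)\setminus W_K$ has a neighbour in $W_K$, and these vertices form the proper classes listed in the table. Their neighbours in $K$ are blocks on their own, so all these classes have weight~2 by $(*)$. The \emph{profit} of $K$ is the total weight of these classes minus $|W_K|$. Adding $d$ costs 2 and $W$ is not an extension, so the profits sum to at most~1. In particular, rows 1--4 and 7 do not occur.

Suppose that row 9 occurs. For one such component $K$, use $W_K=\{y_2,y_3\}$ instead, and keep all other choices. Then $z$ has trace $\{y_2,y_3\}$, and $y_1$ is the only vertex with trace $\{d\}$. The isolated codewords $y_2,y_3$ create no weak class. So the set is still admissible, both $z$ and $y_1$ are located and idle, and the profit of $K$ is now 2. This is a contradiction. Only rows 5, 6 and 8 remain, each with profit~1, so $d$ has neighbours in only one component.

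Finally, every component $K$ is adjacent to some boundary vertex. Otherwise $K=H$, so $F=\emptyset$ and $K=G$; but no graph listed in Claim~\ref{cl:comp} satisfies the hypotheses on $G$. The claim follows.
\end{proof}

\begin{claim}\label{cl:dom}
$U=\emptyset$.
\end{claim}
\begin{proof}
Let $K$ be a component of $H[U]$. Suppose that $K$ is an edge $ab$, with $a$ adjacent to a boundary vertex $d$. If no other boundary vertex is adjacent to $K$, then $dab$ is a tail in $G$, and $d\in F\subseteq C$, which is impossible. So another boundary vertex $d'$ is adjacent to $K$, and $N(d')\cap U\subseteq\{a,b\}$ by Claim~\ref{cl:boundary}. Add $d$ and $a$, at cost~3. The new class $\{b\}$ has weight~2, and by $(*)$ the weight of $\{d'\}$ rises from 1 to 2. Thus $\{d,a\}$ is an extension, a contradiction.

Hence $K$ is a star with centre $z$ and at least three leaves. Two of these leaves, $y_1$ and $y_2$, are not twins in $G$, so some boundary vertex $d$ is adjacent to exactly one of them, say $y_1$. As $d$ is then not adjacent to $z$, Claim~\ref{cl:boundary} gives $N(d)\cap U=\{y_1\}$. Add $y_1,z,y_2$, at cost~3. The other leaves of $K$ form a class of weight~2, and the weight of $\{d\}$ rises from 1 to 2. This is again an extension.
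\end{proof}

\subsection{Completing the code}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=|C\setminus F|$. Let $f$ be the number of proper classes and $g$ the number of those of weight~2, so that $\Psi(C)\geq0$ reads $c\leq f+g$. Let $S$ be the set of located vertices whose class has weight~1. Then $|S|\leq f-g$.

For a set $C'$ with $C\subseteq C'\subseteq C\cup S$, let $e(C')$ be the number of non-codewords in $H$ minus the number of proper classes. Every such $C'$ is admissible by Lemma~\ref{lem:split}, and $e(C')=0$ exactly when all its non-codewords are located.

Suppose that $e(C')>0$. We show that some $v\in S\setminus C'$ splits a block of $C'$. As $U=\emptyset$, some block $B'$ of $C'$ contains two vertices. It lies in a block $B$ of $C$, and by Claim~\ref{cl:split} there are two possibilities.
\begin{itemize}
\item $B$ is a proper class. Two vertices of $B'$ are not twins in $G$, so some vertex $v$ of $H$ is adjacent to exactly one of them. Since $B$ is independent, $v\notin B$.
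\item $B=B'=\{x,y\}$, where $x\in F$ and $\{y\}$ is a weak class. Since $G\neq P_4$, the graph $H$ has a vertex $v\notin B$ adjacent to $x$ or $y$. It is not adjacent to both.
\end{itemize}
In both cases $v\notin C'$, because $B'$ is a block of $C'$. Also $v$ splits $B$, so $v\in S$ by Claim~\ref{cl:split}. By Lemma~\ref{lem:split}, adding $v$ to $C'$ does not decrease the number of proper classes, and therefore it decreases $e(C')$.

Put $e=e(C)$. Repeating this step from $C$, we reach a set $C'$ with $e(C')=0$ after adding $p\leq\min\{e,f-g\}$ vertices. Since $|V(H)\setminus F|=c+f+e$, we obtain
$$3|C'\setminus F|=3c+3p\leq 2c+(f+g)+2e+(f-g)=2|V(H)\setminus F|.$$

It remains to restore the tails. For each $x\in F$, add $a_x$ to $C'$ if $x$ has a neighbour in $C'$, and add $b_x$ otherwise. Every component of $H[C']$ of order~2 meets $F$, so it gains a vertex, and no new component of order~2 appears. In the first case $b_x$ has trace $\{a_x\}$ with $a_x$ not isolated. In the second, $a_x$ has trace $\{x,b_x\}$. The traces of the vertices of $H$ do not change. By Lemma~\ref{lem:crit} we have an identifying code of $G$, of size at most $\frac23(n-3|F|)+2|F|=\frac{2n}{3}$.
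\end{proof}

The two exceptions are needed, since $\ID(P_4)=3$ and $\ID(C_7)=5$. The 2-corona of a connected graph on at least two vertices is twin-free and has $\ID=2n/3$~\cite[Proposition~9]{FL22}. So the bound is attained by $C_9$ and by the 2-coronas of all connected triangle-free graphs on at least two vertices. With triangles allowed, twin-free graphs can have $\ID=n-1$~\cite{FGKNPV11}.

\subsection{Allowing twins}

\begin{corollary}\label{cor:twins}
Let $G$ be a connected triangle-free graph on $n\geq3$ vertices that is neither $P_4$ nor $C_7$. Then $$\ID(G)\leq\frac{2n+\ell(G)-s(G)+t(G)}{3}.$$
\end{corollary}
\begin{proof}
The quantity $r=\ell(G)-s(G)+t(G)$ is $n$ minus the number of twin classes. We use induction on $r$, the case $r=0$ being Theorem~\ref{thm:main}. Let $v,v'$ be twins. The graph $G'=G-v'$ is connected and has as many distinct open neighbourhoods as $G$.

If $C$ is an identifying code of $G'$, then $C\cup\{v'\}$ is one of $G$. Indeed, conditions (ii) and (iii) of Lemma~\ref{lem:crit} are inherited. A component $\{v',x\}$ would mean that, for $C$, the codeword $x$ is isolated and $v$ is a non-codeword with trace $\{x\}$, contrary to (iii). So unless $G'$ is $K_2$, $P_4$ or $C_7$, induction gives
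$$\ID(G)\leq\frac{2(n-1)+(r-1)}{3}+1=\frac{2n+r}{3}.$$

In the remaining cases $r=1$. If $G'=K_2$, then $G=P_3$ and $\ID(G)=2$. If $G'$ is the path $v_1v_2v_3v_4$, we may assume $v\in\{v_1,v_2\}$, and $\{v_1,v_2,v_3\}$ is an identifying code of $G$. If $G'$ is the cycle $v_1\dots v_7$ and $v=v_1$, then $\{v_7,v_1,v_2,v_3,v_5\}$ is one. The sizes $2$, $3$ and $5$ are below $7/3$, $11/3$ and $17/3$, respectively.
\end{proof}

\section{Graphs of girth at least 5}\label{sec:girth}

Twins of degree at least~2 lie on a 4-cycle, so Corollary~\ref{cor:twins} has the following special case.

\begin{corollary}\label{cor:girth}
Let $G$ be a connected graph on $n\geq3$ vertices with girth at least $5$ that is neither $P_4$ nor $C_7$. Then $$\ID(G)\leq\frac{2n+\ell(G)-s(G)}{3}.$$
\end{corollary}

This is smaller than the bound of Theorem~\ref{thm:FL}(iii) by $(n-\ell(G)+7s(G))/21>0$. For graphs without leaves other than $C_7$, it replaces the ratio $5/7$ of~\cite{BFH15} by $2/3$. Because of $C_9$, this is the best ratio obtainable by excluding $C_7$ alone.

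A graph of large girth is locally a tree, so one might expect Theorem~\ref{thm:FL}(i) to hold for it with an error term $\varepsilon n$, where $\varepsilon$ tends to 0 as the girth grows. This is false.

\begin{proposition}\label{prop:girth}
For every $g$ there is a connected graph $G$ of girth at least $g$ and minimum degree $2$ whose order $n$ satisfies $\ID(G)>\frac{46}{91}n=\left(\frac12+\frac1{182}\right)n$.
\end{proposition}
\begin{proof}
Bollob\'as~\cite{B81} proved that there are cubic graphs of arbitrarily large girth whose independence number is less than $6/13$ of their order. Passing to a component, take such a graph $J$ that is connected, with girth at least $g$ and order $h$. Replace each edge $uv$ by a path $ux_1x_2x_3x_4v$. The resulting graph $G$ has order $n=7h$.

Let $C$ be an identifying code of $G$, and consider one of these paths. To separate $x_2$ from $x_3$, it contains $x_1$ or $x_4$, say $x_1$. It also contains a vertex of $N[x_3]$, so it contains at least two of the $x_i$. If $u,v\notin C$, then separating $x_1$ from $x_2$ forces $x_3\in C$, and separating $x_3$ from $x_4$ forces $x_2\in C$. In that case $C$ contains at least three of the $x_i$.

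Let $R=V(J)\setminus C$, and let $m$ be the number of edges of $J[R]$. Deleting one end of each of these edges leaves an independent set, so $|R|-m<6h/13$. As $J$ has $3h/2$ edges,
$$|C|\geq(h-|R|)+3h+m>4h-\frac{6h}{13}=\frac{46}{91}n.\qedhere$$
\end{proof}

These graphs have at most $n/g$ disjoint cycles. Hence, in Theorem~\ref{thm:oct}, $\beta(G)$ cannot be replaced by any constant multiple of the maximum number of disjoint odd cycles.

\section{Concluding remarks}\label{sec:conclu}

Theorem~\ref{thm:main} gives the best possible bound in terms of the order for twin-free triangle-free graphs. We have not characterized the graphs attaining it. In the bipartite case they are 2-coronas~\cite{FL22}, and $C_9$ shows that there is at least one other example in general.

We have also not determined the best ratio for large connected graphs of girth at least~5 without leaves. By Corollary~\ref{cor:girth} and the construction from~\cite{FL22} recalled in Section~\ref{sec:remarks}, it lies between $5/8$ and $2/3$. We ask whether
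$$\ID(G)\leq\frac{5n+3\ell(G)}{8}$$
holds for every connected triangle-free graph with $n\geq3$ and $t(G)=0$, other than $C_7$, $C_9$ and $C_{11}$. Theorem~\ref{thm:oct} gives this inequality when $G$ is not an odd cycle and $\beta(G)\leq(n-\ell(G))/8$. The general case remains open.

\end{document}
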